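\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Existence and Breakdown of Discrete Breathers in a Mass-in-Mass Lattice with Hertzian Local Resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete breathers in a mass-in-mass lattice with linear intersite coupling and precompressed Hertzian resonators, a model of microspheres on an elastic substrate. We prove that the infinite lattice, in any dimension and for any mass ratio, has an exponentially localized breather at every band-gap frequency whose second harmonic lies above the optical band, apart from an explicit region next to that resonance. Neither the coupling nor the amplitude is assumed small, and loss of contact is allowed. We then prove that, in a chain with large mass ratio, single-humped breathers inside the gap do not survive the continuum limit. Their second harmonic radiates, with a coefficient that we obtain in closed form and that has no zeros. Finally, for the mass ratio and frequency used in earlier computations, we obtain breathers for all couplings $K\le30.1$, the resonance being at $K\approx30.27$.
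\end{abstract}

\maketitle

\section{Introduction}

Attaching resonators to an elastic medium opens a band gap near their natural frequency, and the mass-in-mass chain \cite{Huang} is the standard lumped description of this effect. If the resonators are nonlinear, their frequency depends on amplitude, so that a vibration can shift itself into the gap and become trapped.

Contacts between elastic spheres supply such a nonlinearity \cite{Nesterenko}. Localized oscillations have been analyzed in granular chains that carry linear resonators \cite{Liu}, and multiple-scale expansions are available when both kinds of spring are nonlinear \cite{Wattis}. In a layer of microspheres on a substrate \cite{Boechler}, the host is linear and the nonlinearity lies entirely in the resonators.

The trapped states in question are discrete breathers (DBs), which are periodic in time and localized in space \cite{FlachGorbach}. Their existence has been proved by continuation from an uncoupled limit \cite{MacKayAubry}, including in diatomic chains with an acoustic band \cite{Livi}, and by center manifold reduction at small amplitude \cite{James}. Finite amplitudes have been reached by variational methods, mainly for hard potentials \cite{AKK,Pankov}, and by computer-assisted proofs at selected parameter values \cite{ArioliKoch}. The Hertzian contact is soft and asymmetric, and its force is not smooth where contact is lost.

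The work closest to ours is that of Wallen \emph{et al.} \cite{Wallen}, who introduced the model considered here. They predicted DBs at vanishing coupling by appeal to Ref.~\cite{MacKayAubry}, and at strong coupling by a formal nonlinear Schr\"odinger (NLS) reduction. They joined the two regimes numerically on 201 sites, and suggested that the family persists to infinite coupling. We know of no existence theorem for this model at finite coupling and finite amplitude.

In this work, we prove such a theorem on $\Z^d$ (Theorem~\ref{thm:ex}). The main ingredient is an expansion of the contact energy into nonnegative terms, which gives a bound valid at all amplitudes. We also show that no DB lies above the optical band (Proposition~\ref{prop:above}), and that the suggested persistence fails when the mass ratio is large (Theorem~\ref{thm:non}). We then apply the results to the parameters of Ref.~\cite{Wallen}.

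\section{Model}

\subsection{Physical Setup}

Each site $j\in\Z^d$ carries an element of the substrate, with displacement $u_j$, and a sphere, with displacement $v_j$. Neighboring substrate elements are joined by linear springs. Each sphere is held against its element by a constant adhesive force and repelled by a Hertzian contact. We use the units of Ref.~\cite{Wallen}, where $d=1$. The parameters are the mass ratio $M>0$ and the stiffness ratio $K>0$.

\subsection{Discrete Model}

With $z_j=u_j-v_j$, the equations of motion are
\begin{equation}\label{eom}
M\ddot u_j+(Au)_j+V'(z_j)=0,\qquad \ddot v_j=V'(z_j),
\end{equation}
where
\[
V(z)=\tfrac4{15}\big([1+z]_+^{5/2}-1\big)-\tfrac23z .
\]
Here $A=-K\Delta$, with $\Delta$ the nearest-neighbor Laplacian, has spectrum $[0,\Lambda]$, where $\Lambda=4dK$. The energy is
\[
H=\sum_j\Big[\frac M2\dot u_j^2+\frac12\dot v_j^2+V(z_j)\Big]
+\frac K2\sum_{\rm bonds}(u_i-u_j)^2 .
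\]
A \emph{DB of frequency $\omega$} is a nonstationary $2\pi/\omega$-periodic solution for which the time average of $H$ is finite. The energy flux through large boxes then tends to zero, so $H$ is constant.

Let $\theta=\omega t$, let $\av{\cdot}$ be the average over $\theta$, and let $f_j=V'(z_j)\ge-2/3$ be the net contact force. We write $z=\hat z_0+\re\sum_{n\ge1}\hat z_n\ee^{\ii n\theta}$, and likewise for other quantities, omitting the site index when possible. Periodicity of $v$ gives $\av f=0$. Hence $1+3f/2$ is nonnegative with mean one, and
\begin{equation}\label{fbound}
\av{|f|}\le\tfrac43,\qquad |\hat f_n|\le\tfrac43 .
\end{equation}
For $n\ge1$, Eqs.~\eqref{eom} become
\begin{equation}\label{harm}
(Mn^2\omega^2-A)\hat u_n=\hat f_n,\qquad \hat v_n=-\frac{\hat f_n}{n^2\omega^2}.
\end{equation}
When the operator in Eq.~\eqref{harm} is invertible, $\hat z_n=G(n\omega,A)\hat f_n$, where
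\begin{equation}\label{G}
G(\Omega,\lambda)=\frac1{\Omega^2}+\frac1{M\Omega^2-\lambda}.
\end{equation}

\subsection{Frequency Ranges}

The dispersion relation is $G(\Omega,\lambda)=1$ with $\lambda\in[0,\Lambda]$. It gives an acoustic band $[0,\omega_-]$ and an optical band $[\omega_0,\omega_+]$, where $\omega_0^2=1+1/M$, $\omega_-<1$, and
\[
\omega_\pm^2=\frac{\Lambda+M+1\pm\sqrt{(\Lambda+M+1)^2-4M\Lambda}}{2M}.
\]
For $\omega$ in the gap, $G(\omega,\lambda)>1$ if $0\le\lambda<M\omega^2$, and $G(\omega,\lambda)<1$ if $M\omega^2<\lambda\le\Lambda$.

Set $\gamma_n=G(n\omega,\Lambda)$. The second harmonic lies above the optical band, $2\omega>\omega_+$, exactly when $4M\omega^2>\Lambda$ and $\gamma_2<1$. Since $\Omega^2G(\Omega,\Lambda)$ decreases for $M\Omega^2>\Lambda$, we then have
\begin{equation}\label{gam}
0<G(n\omega,\lambda)\le\gamma_n\le4\gamma_2/n^2,\qquad n\ge2 .
\end{equation}

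\section{Theory}

\subsection{Existence at Finite Coupling}

\begin{theorem}\label{thm:ex}
Let $d\ge1$ and $M,K>0$. Suppose that $\omega_-<\omega<\omega_0$ and $2\omega>\omega_+$, and that
\[
\text{\rm(a)}\ \ \Lambda\le M\omega^2\qquad\text{or}\qquad\text{\rm(b)}\ \ \gamma_2\le\tfrac34 .
\]
Then Eqs.~\eqref{eom} have a DB of minimal period $2\pi/\omega$ that is even in $t$ and satisfies, for some $C,\beta>0$,
\[
|u_j|+|v_j|+|\dot u_j|+|\dot v_j|\le C\ee^{-\beta|j|}.
\]
\end{theorem}

We obtain the DB as a limit of critical points on finite periodic lattices, a strategy used in Ref.~\cite{Pankov}. The difficulty is to keep these from spreading as the lattice grows. The usual argument needs $V-zV'/2$ to have a fixed sign, but here it equals $-z^3/24+O(z^4)$. The next two subsections supply a substitute.

\subsection{Expansion of the Contact Energy}

The Legendre transform of $V$ is
\[
V^*(f)=\tfrac25\big[(1+\tfrac32f)^{5/3}-1\big]-f,\qquad f\ge-\tfrac23 .
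\]
For a continuous periodic $f\ge-2/3$ with zero mean, let $S(f)=\av{V^*(f)}$. Let $f^r=\re\sum_nr^n\hat f_n\ee^{\ii n\theta}$ be its Poisson average, which also satisfies $f^r\ge-2/3$.

\begin{lemma}\label{lem}
There are nonnegative polynomials $S_m(f)$ in $\hat f_1,\dots,\hat f_m$ and their conjugates such that
\begin{equation}\label{expand}
S(f^r)=\sum_{m\ge1}r^{2m}S_m(f),\qquad 0\le r\le1 .
\end{equation}
They satisfy $4S_1=|\hat f_1|^2$ and
\begin{gather}
4S_2=\tfrac34|\hat f_2|^2+\big|\tfrac12\hat f_2-\tfrac14\hat f_1^2\big|^2,\label{S2}\\
4S_m\ge c_m|\hat f_m|^2,\qquad c_m=\prod_{l=1}^{m-1}\frac{3l}{3l+1}.\label{cm}
\end{gather}
The sum $T(f)=\sum_{m\ge3}S_m(f)$ vanishes only for $f=0$.
\end{lemma}

\begin{proof}
Let $d\nu=\ee^{-s}s^{-2/3}ds/\Gamma(1/3)$, a probability measure on $(0,\infty)$ with mean and variance $1/3$. Then $V^{*\prime\prime}(f)=(1+3f/2)^{-1/3}=\int\ee^{-3sf/2}d\nu$. Integrating twice,
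\begin{equation}\label{rep}
V^*(f)=\int\frac{\ee^{-3sf/2}-1+3sf/2}{(3s/2)^2}\,d\nu(s).
\end{equation}
As in the Lebedev--Milin inequalities \cite{Duren}, we exponentiate the power series $F(\zeta)=\sum_n\hat f_n\zeta^n$:
\[
\ee^{-3sF(\zeta)/4}=1-\frac{3s}4\sum_{m\ge1}Q_m(s)\zeta^m .
\]
Each $Q_m$ is a polynomial of degree less than $m$, with $Q_m(0)=\hat f_m$. In particular,
\begin{gather*}
Q_1=\hat f_1,\qquad Q_2=\hat f_2-\tfrac38s\hat f_1^2,\\
Q_3=\hat f_3-\tfrac34s\hat f_1\hat f_2+\tfrac3{32}s^2\hat f_1^3 .
\end{gather*}
Now $\ee^{-3sf^r/2}=|\ee^{-3sF(r\ee^{\ii\theta})/4}|^2$. For $r<1$, Parseval's identity and Eq.~\eqref{rep} therefore give Eq.~\eqref{expand} with
\[
S_m=\tfrac14\int|Q_m|^2d\nu .
\]
The case $r=1$ follows from uniform convergence of $f^r$ and monotone convergence of the series. The formulas for $S_1$ and $S_2$ follow from the first two moments of $\nu$.

The orthogonal polynomials of $\nu$ are the Laguerre polynomials $p_l=L_l^{(-2/3)}$, for which $p_l(0)=\int p_l^2d\nu=(1/3)_l/l!$ \cite{Szego}. Expanding $Q_m$ in them and using the Cauchy--Schwarz inequality,
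\[
|Q_m(0)|^2\le4S_m\sum_{l=0}^{m-1}\frac{(1/3)_l}{l!}=\frac{4S_m}{c_m}.
\]
Finally, if $T=0$ then $Q_m\equiv0$ for $m\ge3$. This gives $\hat f_m=0$ for $m\ge3$, and $\hat f_1=0$ from $Q_3$. Then $Q_4=-3s\hat f_2^2/8$ gives $\hat f_2=0$.
\end{proof}

\subsection{Virial Inequality}

Consider continuous periodic functions $z_j$ whose forces have zero mean, with $\sum_{n,j}n|\hat z_{n,j}\hat f_{n,j}|<\infty$. Define
\[
\Phi_m=\sum_j\Big[\tfrac14\re\big(\hat z_{m,j}\overline{\hat f_{m,j}}\big)-S_m(f_j)\Big].
\]
Young's inequality gives
\[
V(z)=zf-V^*(f)\ge zf^r-V^*(f^r),
\]
including at instants when contact is lost. Averaging and using Eq.~\eqref{expand}, we find at each site
\[
\tfrac12\sum_n(1-r^n)\re\big(\hat z_n\overline{\hat f_n}\big)\ge\sum_m(1-r^{2m})S_m .
\]
We sum over $j$, divide by $2(1-r)$, and let $r\uparrow1$. The result is
\begin{equation}\label{virial}
\sum_{m\ge1}m\Phi_m\ge0 .
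\end{equation}

Suppose also that $\hat z_m=G_m\hat f_m$, with symmetric operators $G_m$. By Lemma~\ref{lem}, $\Phi_1$ has the sign of $G_1-1$ when that operator is semidefinite, and $\Phi_2\le0$ when $G_2\le3/4$. The sequence $m^2c_m$ increases, so $4/(m^2c_m)\le56/81<3/4$ for $m\ge3$. Thus, if $G_m\le4/m^2$,
\begin{equation}\label{high}
\Phi_m\le-\tfrac14\sum_jS_m(f_j),\qquad m\ge3 .
\end{equation}

\begin{proposition}\label{prop:above}
There is no DB with $\omega\ge\omega_+$.
\end{proposition}

\begin{proof}
Finite energy bounds the $z_j$, so $f_j^2\le CV(z_j)$ and $\sum_j\av{f_j^2}<\infty$. For $\omega\ge\omega_+$ we have $0<G(n\omega,A)\le1/n^2$ for all $n\ge1$. Hence Eq.~\eqref{virial} applies and every $\Phi_m$ is nonpositive. Equation~\eqref{high} forces $T(f_j)=0$ for all $j$. Then $f=0$ and the solution is stationary.
\end{proof}

\subsection{Construction of the Breathers}\label{sec:link}

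We now assume the hypotheses of Theorem~\ref{thm:ex} and work on $(\Z/N\Z)^d$, with $N$ large. We replace $K$ by some $K_N\in(K-1/N,K)$ for which neither $M\omega^2$ nor $(M+1)\omega^2$ is an eigenvalue of $A$. The spectrum of $A$ then lies in $[0,\Lambda)$, and every $G(n\omega,A)$ is defined and invertible. Constants below do not depend on $N$.

Let $E$ be the space of real fields $z_j=\sum_{n=1}^N\hat z_{n,j}\cos n\theta$, with inner product $(z,z')=\sum_j\av{z_jz_j'}$. Let $L$ act on the $n$th harmonic as $G(n\omega,A)^{-1}$, and define
\begin{equation}\label{J}
J(z)=\sum_j\min_{c\in\R}\av{V(z_j+c)}-\tfrac12(z,Lz).
\end{equation}
The minimizer $c$ is fixed by $\av{V'(z_j+c)}=0$. It is unique and depends on $z_j$ in a $C^1$ manner, because $\av{V''}>0$ there. We take it as the mean $\hat z_{0,j}$ and set $f_j=V'(z_j+c)$. Then $J$ is $C^1$, and
\begin{equation}\label{Jdual}
J(z)=(z,f)-\sum_jS(f_j)-\tfrac12(z,Lz).
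\end{equation}
By Eq.~\eqref{fbound}, the first term of Eq.~\eqref{J} has bounded gradient. Since $L$ is invertible, $J$ satisfies the Palais--Smale condition.

Split $E=E_+\oplus E_-$ according to whether the eigenvalue of $L$ is less than or greater than one. The space $E_+$ contains only first harmonics, and in case (a) it contains all of them. Near zero $J=\frac12(z,(1-L)z)+o((z,z))$, so $J$ is positive on a small sphere in $E_+$.

With $\Pi$ the orthogonal projection onto $E_-$, we claim that
\begin{equation}\label{Eminus}
\tfrac12(\Pi f,L^{-1}\Pi f)\le\sum_jS(f_j).
\end{equation}
In case (b), the $m$th harmonic on the left is at most $\sum_jS_m$, by Eqs.~\eqref{gam} and \eqref{cm}. In case (a), the same holds for $m\ge3$ and the first harmonic is absent. The second is covered by
\[
4(S_1+S_2)\ge|\hat f_2|^2+|\hat f_1|^2\big(1-\tfrac14|\hat f_2|\big)\ge|\hat f_2|^2,
\]
which follows from Eqs.~\eqref{fbound} and \eqref{S2}.

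Fix a nonzero real sequence on $\Z^d$ whose Fourier transform is smooth and supported where the symbol of $A$ is at most $M\omega^2/2$. Let $e$ be its periodization, multiplied by $\cos\theta$. On that support $1<G\le(1+2/M)/\omega^2$. Hence $e\in E_+$ and $(e,Le)\ge c>0$. The sequence is summable, so Eq.~\eqref{fbound} gives $|(e,f)|\le C$. For $w\in E_-$ and $\tau\in\R$, Eqs.~\eqref{Jdual} and \eqref{Eminus} yield
\begin{equation}\label{upper}
J(w+\tau e)\le\tau(e,f)-\tfrac12\tau^2(e,Le)\le C .
\end{equation}
In particular, $J\le0$ on $E_-$. Moreover, $J\to-\infty$ at infinity in $E_-\oplus\R e$, because $L$ is positive definite there.

We use the linking theorem \cite{Rabinowitz} in the following form. Let a $C^1$ function on a finite-dimensional space $E_+\oplus E_-$ satisfy the Palais--Smale condition. Suppose that it is positive on a sphere about zero in $E_+$, nonpositive on $E_-$, and tends to $-\infty$ in $E_-\oplus\R e$, where $0\ne e\in E_+$. Then it has a positive critical value no larger than its maximum on $E_-\oplus\R e$.

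We thus obtain a critical point with $0<J\le C$. It satisfies $\hat z_n=G_n\hat f_n$, where $G_n=G(n\omega,A)$ for $1\le n\le N$ and $G_n=0$ for $n>N$. Equations~\eqref{virial} and \eqref{high} therefore hold, and $J=\sum_m\Phi_m$ by Eq.~\eqref{Jdual}. In case (a), $\Phi_1\ge0$ and
\[
J\ge J-\tfrac12\sum_mm\Phi_m=\tfrac12\Phi_1+\sum_{m\ge3}\Big(1-\frac m2\Big)\Phi_m .
\]
The term $\Phi_2$, which has no definite sign near the resonance, has cancelled. In case (b), $\Phi_2\le0$ and
\[
J\ge J-\sum_mm\Phi_m=\sum_{m\ge2}(1-m)\Phi_m .
\]
In both cases Eq.~\eqref{high} gives
\begin{equation}\label{apriori}
\sum_jT(f_j)\le8J\le C .
\end{equation}

This bound prevents spreading. In Appendix~\ref{app:limit} we use it to pass to $N\to\infty$, and obtain an even, exponentially localized DB of frequency $\omega$. If its minimal period were shorter, it would be a DB of frequency at least $2\omega>\omega_+$, contrary to Proposition~\ref{prop:above}. This proves Theorem~\ref{thm:ex}.

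\subsection{Continuum Limit and Second-Harmonic Radiation}

We next take $d=1$, with $M$ and $K/M$ both large, as expected for microspheres on a substrate \cite{Wallen}. In this limit the gap consists of the frequencies $\omega^2=1+\delta/M$ with $0<\delta<1$. Put $x=hj$, with $h=\sqrt{M/K}$, and
\begin{equation}\label{scale}
\hat z_1=\sqrt{12/M}\,B,\qquad \omega^2\hat u_1=\sqrt{12/M^3}\,U .
\end{equation}
Appendix~\ref{app:reduce} shows that the limiting equations are
\begin{equation}\label{env}
U''+U=B,\qquad U=\delta B+|B|^2B .
\end{equation}
They hold across the gap and reduce to the stationary NLS equation as $\delta\to1$. Systems of this type, and their solitons, are known in the theory of polaritons \cite{polariton}.

Up to phase and translation, Eqs.~\eqref{env} have one nonzero decaying solution $B_*$, which we take to be positive and even. Let
\[
\mu=\sqrt{\frac{1-\delta}\delta},\qquad \varphi_0=\arccos\frac{4\delta-3}{\sqrt{9-8\delta}} .
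\]
In Appendix~\ref{app:soliton} we find
\begin{gather}
\mathcal N=\int B_*^2dx=\big(\tfrac94-2\delta\big)\varphi_0+3\sqrt{\delta(1-\delta)},\label{norm}\\
\int B_*^2\ee^{2\ii x}dx=-\frac{4\pi\delta^2\,\ee^{-\varphi_0/\mu}}{3\sqrt{9-8\delta}\,\sinh(\pi/\mu)} .\label{fermi}
\end{gather}
The leading-order lattice energy of this soliton is
\[
H_*=6\mathcal N\sqrt{K/M^3}.
\]

The soliton drives the second harmonic with a force proportional to $B_*^2$, and optical waves of frequency $2\omega$ have wave number close to $2$ in the variable $x$. Equation~\eqref{fermi} thus measures the emitted wave. Such emission is a classical obstruction to breathers \cite{SegurKruskal,Flach94}, but it excludes them only if the coefficient is nonzero. Here the coefficient is negative for every $\delta\in(0,1)$, which leads to the following result.

\begin{theorem}\label{thm:non}
Let $d=1$ and $0<\eta<1/2$. There is a constant $C_\eta$ such that, if
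\[
M\ge C_\eta,\qquad K\ge C_\eta M,\qquad \eta\le\delta\le1-\eta,
\]
no DB of frequency $\omega=\sqrt{1+\delta/M}$ satisfies both
\[
H\le(2-\eta)H_*\quad\text{and}\quad\max_{j,t}|z_j|\ge\eta M^{-1/2}.
\]
\end{theorem}

The two conditions admit every state whose amplitude is comparable to that of the soliton and whose energy is too small for two solitons. No symmetry, shape, or decay rate is assumed. The proof is given in Appendix~\ref{app:reduce}.

\section{Dependence on Parameters}

\subsection{Intersite Coupling Stiffness, $K$}

A frequency $1\le\omega<\omega_0$ lies in the gap for every $K$. The condition $2\omega>\omega_+$ reads $K<K_*$, and Theorem~\ref{thm:ex}(b) applies for $0<K\le K_b$, where
\begin{align*}
K_*&=\frac{\omega^2}d\Big(M-\frac1{4\omega^2-1}\Big),\\
K_b&=\frac{\omega^2}d\Big(M-\frac1{3\omega^2-1}\Big).
\end{align*}
The difference $K_*-K_b$ is at most $1/(6d)$, whatever the value of $M$. For the values $d=1$, $M=30$, and $\omega=1.01$ of Ref.~\cite{Wallen}, we have $K_b\approx30.11$ and $K_*\approx30.27$. DBs therefore exist on more than $99\%$ of the nonresonant range of $K$, which includes the cases $K=5$ and $K=20$ displayed in that work.

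At the fitted value $K=160$, we have $\omega_+\approx4.62$, so the second, third, and fourth harmonics lie in the optical band. The constant in Theorem~\ref{thm:non} is not explicit, and we do not decide this particular case. We note that at $\delta\approx0.6$ the coefficient \eqref{fermi} is only about $10^{-3}\mathcal N$ in magnitude, so a radiation tail would be hard to see in a plotted profile.

\subsection{Frequency, $\omega$}

Since $\gamma_2$ decreases with $\omega$, Theorem~\ref{thm:ex} covers the entire gap whenever $4M\omega_-^2>\Lambda$ and $\gamma_2\le3/4$ at $\omega=\omega_-$. With $\sigma=\omega_-^2$, we have $\Lambda=M\sigma+\sigma/(1-\sigma)$, and the requirement is
\[
\frac1{4\sigma}+\frac1{3M\sigma-\sigma/(1-\sigma)}\le\frac34
\]
with a positive second denominator. The left side is convex in $\sigma$. For $M=30$ the inequality holds at $\sigma=0.35$ and $\sigma=0.9886$, which correspond to $K\approx2.76$ and $K\approx29.09$ in one dimension. Hence, for $M=30$ and $3\le K\le29$, the chain has a DB at every frequency in the gap.

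\section{Conclusion}

We have proved that the mass-in-mass lattice with Hertzian resonators supports exponentially localized DBs at finite coupling and finite amplitude, in any dimension, over explicit intervals of frequency. For heavy chains this picture changes at strong coupling, where radiation of the second harmonic excludes the single-humped states.

Several questions remain open. Theorem~\ref{thm:ex} omits the region where $\Lambda>M\omega^2$ and $3/4<\gamma_2<1$, as well as the lower frequency windows in which several harmonics lie in the gap. It does not show that the DBs form a connected branch or that they are stable. Theorem~\ref{thm:non} does not reach the band edges, and it leaves room for states with several humps whose radiation cancels. For experiments, the most useful next step would be to derive from Eq.~\eqref{fermi} the lifetime of a radiating breather.

\appendix

\section{Passage to the Infinite Lattice}\label{app:limit}

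We extend the critical points of Sec.~\ref{sec:link} periodically to $\Z^d$. From now on $z_j$ includes its mean.

\emph{Linear estimate.} Let $|j|$ be the lattice distance to the origin, and let
\[
\|z\|_\ell=\sup_{j,\theta}\ee^{\beta\min(|j|,\ell)}|z_j(\theta)|,\qquad \ell\ge0 .
\]
In each of these norms $\|A\|\le\Lambda\ee^\beta$. For small $\beta>0$, the Neumann series gives $\|G_n\|\le4\gamma/n^2$ for $n\ge2$, where $\gamma=G(2\omega,\Lambda\ee^\beta)<1$.

Put $g=z-V'(z)$. Then
\begin{equation}\label{fixed}
\hat z_0=\hat g_0,\qquad \hat z_n=R_n\hat g_n,\qquad R_n=G_n(G_n-1)^{-1}.
\end{equation}
For $n\ge2$ we have $\|R_n\|\le C/n^2$. The operator $R_1$ is the function
\begin{equation}\label{R1}
\frac{(M+1)\omega^2-\lambda}{(M+1)\omega^2-\lambda-\omega^2(M\omega^2-\lambda)}
\end{equation}
of $A$. Its denominator has no zero on $[0,\Lambda]$, since $\omega$ is in the gap. Its symbol is therefore analytic in the wave number, and its kernel decays exponentially, uniformly in $N$. Decreasing $\beta$ if necessary, we obtain
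\begin{equation}\label{linest}
\|z\|_\ell\le C\|g\|_\ell ,
\end{equation}
with $C$ independent of $\ell$ and $N$.

\emph{Compactness.} By Eq.~\eqref{fbound}, $|\hat z_{n,j}|\le C/n^2$ for $n\ge2$. The terms $S_1$ and $S_2$ are bounded, so Eq.~\eqref{apriori} bounds $S(f_j)$. Thus $p=[1+z_j]_+^{3/2}$ has mean one and bounded $\av{p^{5/3}}$. By H\"older's inequality, $p>0$ during at least a fixed fraction $\kappa>0$ of the period.

It follows that $\hat z_{0,j}+\hat z_{1,j}\cos\theta\ge-C$ on the arc of half-width $\pi\kappa$ centered at its maximum. On the concentric arc of half-width $\pi\kappa/2$, we then have $z_j\ge c|\hat z_{1,j}|-C$. Since $\av p=1$, this bounds $\hat z_{1,j}$. The mean $\hat z_{0,j}$ is bounded too, because $\av{f_j}=0$ forces $z_j$ to vanish at some time. All the $z_j$ therefore lie in one compact set of continuous periodic functions.

\emph{The limit.} On bounded sets $|g|\le Cz^2$. Since $z\neq0$, Eq.~\eqref{linest} with $\ell=0$ gives $\|z\|_0\ge c>0$. We translate the maximum to the origin and extract a subsequence that converges uniformly in $\theta$ at each site. The limit is nonzero and has $\av{f_j}=0$. By dominated convergence it satisfies Eqs.~\eqref{fixed} and \eqref{linest}, now with coupling $K$ and with all harmonics present. By Fatou's lemma, $\sum_jT(f_j)<\infty$.

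The function $T$ is lower semicontinuous and vanishes only at zero. Compactness therefore gives $\max_\theta|z_j|\to0$ as $|j|\to\infty$. Outside a finite set of sites we then have $C|g_j|\le|z_j|/2$, so Eq.~\eqref{linest} gives $\|z\|_\ell\le\frac12\|z\|_\ell+C'$. Letting $\ell\to\infty$ proves exponential decay.

Finally, define $v$ by $\ddot v=f$ and $\hat v_0=-\hat z_0$, and set $u=z+v$, so that $\hat u_0=0$. Equations~\eqref{fixed} imply Eqs.~\eqref{harm}; for $n=1$, apply the denominator of Eq.~\eqref{R1} to both sides. Thus $(u,v)$ solves Eqs.~\eqref{eom} in the sense of distributions, and classically because $f$ and $Au$ are continuous. The exponential bound passes to $u$, $v$, and their derivatives.

\section{The Envelope Soliton}\label{app:soliton}

For a decaying solution of Eqs.~\eqref{env}, $\im(\bar UU')$ is constant and hence zero. We may therefore take $U$ and $B$ real. With $y=B^2$, the first integral is
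\[
U'^2=y\big[\delta(1-\delta)+\tfrac12(3-4\delta)y-y^2\big].
\]
The bracket has one positive root, which is simple, so the soliton is unique up to sign and translation. The bracket equals $\alpha_1^2-(y-\alpha_0)^2$, where
\[
\alpha_0=\tfrac14(3-4\delta),\qquad \alpha_1=\tfrac14\sqrt{9-8\delta}.
\]
Put $y=\alpha_0+\alpha_1\cos\varphi$, with $|\varphi|<\varphi_0$. Since $U'=(\delta+3y)B'$, we find
\[
\frac{dx}{d\varphi}=\frac{\delta+3y}{2y},\qquad
x=\frac32\varphi+\xi,\qquad \frac{d\xi}{d\varphi}=\frac\delta{2y},
\]
with $\xi=0$ at $\varphi=0$. Integrating $y\,dx=\frac12(\delta+3y)d\varphi$ gives Eq.~\eqref{norm}, because $\alpha_1\sin\varphi_0=\sqrt{\delta(1-\delta)}$.

Let $I_m=\int_{-\varphi_0}^{\varphi_0}\ee^{\ii m\varphi+2\ii\xi}d\varphi$. Using $\delta+3\alpha_0=4\alpha_1^2$,
\begin{equation}\label{Isum}
\int y\,\ee^{2\ii x}dx=2\alpha_1^2I_3+\tfrac34\alpha_1(I_2+I_4).
\end{equation}
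The function $y\,\ee^{\ii m\varphi+2\ii\xi}$ vanishes at $\pm\varphi_0$. Integrating its derivative gives
\[
\alpha_1\big[(m+1)I_{m+1}+(m-1)I_{m-1}\big]+2(m\alpha_0+\delta)I_m=0 .
\]
For $m=1,2,3$ this yields
\begin{gather*}
\alpha_1I_2=-\tfrac34I_1,\qquad \alpha_1^2I_3=\tfrac1{48}(27-16\delta)I_1,\\
\alpha_1I_4=-2\alpha_1^2I_3-\tfrac12\alpha_1I_2 .
\end{gather*}
Hence the integral \eqref{Isum} equals $-\delta I_1/6$.

The equation for $\xi$ has the solution
\[
\ee^{\ii\varphi}=\frac{\cosh(\mu\xi+\ii\varphi_0/2)}{\cosh(\mu\xi-\ii\varphi_0/2)} .
\]
Differentiating this expression gives
\begin{align*}
I_1&=\mu\sin\varphi_0\int_\R\ee^{2\ii\xi}\sech^2(\mu\xi-\ii\varphi_0/2)\,d\xi\\
&=\frac{2\pi\sin\varphi_0\,\ee^{-\varphi_0/\mu}}{\mu\sinh(\pi/\mu)} .
\end{align*}
Here we shifted the contour by $\ii\varphi_0/(2\mu)$, which crosses no pole because $\varphi_0<\pi$. Since $\sin\varphi_0=\delta\mu/\alpha_1$, Eq.~\eqref{fermi} follows.

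\section{Details of the Continuum Limit}\label{app:reduce}

Suppose that Theorem~\ref{thm:non} fails. Then there is a sequence of DBs satisfying its two conditions, with $M\to\infty$, $h\to0$, and $\delta$ converging in $(0,1)$. All estimates below refer to this sequence and are uniform in $j$. Let $D$ be the forward difference divided by $h$, let $D_2=\Delta/h^2$, and let $\|b\|_p^p=h\sum_j|b_j|^p$. At a single site we write $|b|_\theta=\av{b^2}^{1/2}$.

\emph{Step 1: The motion is small.} Since $\Delta\hat u_0=0$ and the energy is finite, $\hat u_0$ is constant. We subtract it from $u$ and $v$. The bound $hH\le C/M$ gives
\begin{equation}\label{uen}
\|\dot u(t)\|_2+\|Du(t)\|_2\le C/M .
\end{equation}
As $u$ has zero time average, also $\|u(t)\|_2\le C/M$. The inequality
\begin{equation}\label{agmon}
\|b\|_\infty^2\le2\|b\|_2\|Db\|_2
\end{equation}
then gives $|u_j(t)|\le C/M$.

By Eq.~\eqref{fbound}, $\dot v_j$ is bounded. So is $v_j$, because $z_j$ vanishes at some time. Along any sequence of sites, a subsequence of the $z_j$ thus converges uniformly to a $2\pi$-periodic solution of $\ddot z+V'(z)=0$. This limit has $\hat z_n=\hat f_n/n^2$, so it is zero by the proof of Proposition~\ref{prop:above}. Hence $\max_{j,t}|z_j|\to0$. It follows that $V(z)=(1+o(1))z^2/2$ and $h\sum_j\av{z_j^2}\le C/M$.

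\emph{Step 2: Higher harmonics of the chain.} For $n\ge2$, let $\sigma_n=n^2\omega^2/(n^2\omega^2-1)$. With $g=z-f$, Eqs.~\eqref{harm} give
\begin{gather}
\hat z_n=\sigma_n\hat u_n-(\sigma_n-1)\hat g_n,\label{zn}\\
(D_2+n^2\omega^2-\sigma_n/M)\hat u_n=-\sigma_n\hat g_n/M .\label{un}
\end{gather}
For fixed $n$, the homogeneous solutions of Eq.~\eqref{un} are $\ee^{\pm\ii k_nx}$, with $k_n$ real and $k_n\to n$. Also $\|\hat g_n\|_1\le C/M$, and $\hat u_n$ vanishes at infinity. Variation of constants from $j=+\infty$ gives
\[
\|\hat u_n\|_\infty\le\frac h{\sin k_nh}\,\frac{\sigma_n}M\|\hat g_n\|_1=O(M^{-2}).
\]
On the other hand, Eqs.~\eqref{uen} and \eqref{agmon} give $\sum_{n>n_0}\|\hat u_n\|_\infty^2\le C/(n_0M^2)$ for every $n_0$. The local size $\eps=|u-\re(\hat u_1\ee^{\ii\theta})|_\theta$ of the higher harmonics therefore satisfies
\begin{equation}\label{eps}
\|\eps\|_2=O(1/M),\qquad \|\eps\|_\infty=o(1/M).
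\end{equation}

\emph{Step 3: Response of a resonator.} At each site write $z=\re(a\ee^{\ii\theta})+w$, with $a=\hat z_1$. Equation~\eqref{zn} and $\hat z_0=\hat g_0$ give $|w|_\theta\le C(\eps+|g|_\theta)$. Since $|g|\le C(|a|^2+w^2)$ and $\max|w|\to0$,
\[
|w|_\theta\le C(\eps+|a|^2).
\]
Let $\rho=|a|^3+|a|\eps+\eps^2$. From $g=-z^2/4+z^3/24+O(z^4)$ we obtain
\begin{gather}
\hat g_0=-\tfrac18|a|^2+O(\rho),\qquad \hat g_2=-\tfrac18a^2+O(\rho),\label{g2}\\
\hat g_1=-\tfrac12a\hat z_0-\tfrac14\bar a\hat z_2+\tfrac1{32}|a|^2a+O(|a|^4+\eps^2).\nonumber
\end{gather}
We substitute $\hat z_0=\hat g_0$ and Eq.~\eqref{zn}, noting that $\sigma_2\to4/3$. As $\frac1{16}-\frac1{96}+\frac1{32}=\frac1{12}$, this gives
\[
\hat g_1=\big(\tfrac1{12}+o(1)\big)|a|^2a+O(|a|\eps+\eps^2).
\]

\emph{Step 4: The envelope equations.} For $n=1$, Eqs.~\eqref{harm} read
\begin{gather*}
(\omega^2-1)a+\hat g_1=\omega^2\hat u_1,\\
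M(D_2+\omega^2)\hat u_1=\omega^2(a-\hat u_1).
\end{gather*}
In the variables \eqref{scale}, and using Eq.~\eqref{eps}, they become
\begin{gather}
U=\delta B+|B|^2B+o(1)(|B|+|B|^3)+\varrho,\label{e1}\\
(D_2+\omega^2+\omega^2/M)U=\omega^4B,\label{e2}
\end{gather}
where $\varrho=O(M^{3/2}\eps^2)$ tends to zero in both $\|\cdot\|_2$ and $\|\cdot\|_\infty$.

The mean kinetic energy of the spheres and the mean contact energy each contribute at least $\frac14\|a\|_2^2-o(1/M)$ to $hH$. The energy condition therefore implies
\begin{equation}\label{mass}
\|B\|_2^2\le(2-\eta)\mathcal N+o(1).
\end{equation}
Equation~\eqref{e1} gives $\|B\|_\infty^3\le C(1+\|U\|_\infty)$, and then $\|U\|_2\le C(1+\|U\|_\infty^{2/3})$. Summation by parts in Eq.~\eqref{e2} gives $\|DU\|_2\le C(1+\|U\|_2)$. By Eq.~\eqref{agmon},
\[
\|U\|_\infty^2\le C\big(1+\|U\|_\infty^{4/3}\big).
\]
Thus $U$ and $B$ are bounded in both norms, and $\|DU\|_2$ is bounded.

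We now let $\delta$ denote its limit, and let $b$ be the inverse of $B\mapsto\delta B+|B|^2B$, which is Lipschitz. Then
\begin{equation}\label{ps}
B=b(U)+o(1),\qquad D_2U=b(U)-U+o(1),
\end{equation}
with errors measured in either norm. Since $\sigma_n-1=O(n^{-2})$, Eq.~\eqref{zn} also gives
\[
\max_\theta|w|\le C\big(\max_\theta|u|+|g|_\theta\big)=O(1/M).
\]
The amplitude condition therefore keeps $\|B\|_\infty$, and hence $\|U\|_\infty$, away from zero.

\emph{Step 5: Convergence to one soliton.} The piecewise linear interpolants of $U$ are bounded in $H^1(\R)$. Consider any sequence of sites at which $|U|$ stays away from zero. After translation, a subsequence converges locally uniformly to a nonzero $H^1$ solution of Eqs.~\eqref{env}, that is, to a soliton. Two such sequences at diverging distance would give $\liminf\|B\|_2^2\ge2\mathcal N$, contrary to Eq.~\eqref{mass}.

We center the sequence at the maximum of $|U|$. For some fixed $X$, the function $U$ is then eventually so small on $|x|\ge X$ that $\re[\bar U(b(U)-U)]\ge c|U|^2$ there; this uses $\delta<1$. Let $\chi$ vanish for $|x|\le X$ and rise linearly to one at $|x|=X+X'$. Multiplying the second of Eqs.~\eqref{ps} by $\chi^2\bar U$ and summing by parts, we obtain
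\[
c\|\chi U\|_2^2\le C/X'+o(1).
\]
As $X'$ is arbitrary, no part of the norm escapes to infinity. Hence $B$, viewed as a step function, converges in $L^2(\R)$ to $\ee^{\ii\vartheta}B_*(x-x_0)$ for some $\vartheta$ and $x_0$. In particular, $B^2$ converges in $L^1(\R)$.

\emph{Step 6: The second harmonic.} We multiply Eq.~\eqref{un} with $n=2$ by $\ee^{\ii k_2hj}$ and sum over $j$. The left side telescopes to zero, because $\hat u_2$ vanishes at both infinities. Thus
\[
h\sum_j\hat g_{2,j}\,\ee^{\ii k_2hj}=0 .
\]
By Eq.~\eqref{g2}, $\hat g_2=-3B^2/(2M)+O(\rho)$, and $\|\rho\|_1=O(M^{-3/2})$ by Eq.~\eqref{eps} and Step 4. Multiplying by $M$ and passing to the limit gives $\int B_*^2\ee^{2\ii x}dx=0$. This contradicts Eq.~\eqref{fermi} and proves Theorem~\ref{thm:non}.

\end{document}
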